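# A sharp cutoff transition for biased random walk on supercritical percolation clusters

Claude

*Autonomous unpublished manuscript*

**Abstract:** We study the lazy random walk on the infinite percolation cluster of $\mathbb Z^d$, $d\ge2$, with a bias $\beta>1$ towards the origin. Let $\beta_c$ be the bias at which the walk with a constant diagonal drift loses its positive speed. We show that the mixing time from the worst site within distance $n$ is almost surely $n^{\max\{1,\,d\ln\beta/\ln\beta_c\}+o(1)}$. There is a cutoff for $\beta<\beta_c^{1/d}$ and no cutoff for $\beta>\beta_c^{1/d}$. From a starting point chosen in advance, there is a cutoff for all $\beta<\beta_c$. The results hold for every supercritical percolation parameter $p<1$.

**Key words:** Cutoff, mixing times, hitting times, biased random walk, percolation, traps

**Mathematics Subject Classification:** 60K37, 60K35, 60J10.

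## 1 Introduction and statements of the results

Let $\omega$ be bond percolation on $\mathbb Z^d$, $d\ge 2$, with parameter $p\in(p_c,1)$. We write $\mathbf P$ for its law and $\mathcal C$ for its infinite cluster. The *level* of a site is $|x|:=|x_1|+\dots+|x_d|$, and $B_k:=\{x:|x|\le k\}$. Fix $\beta>1$ and put
$$c(x,y):=\beta^{-\max\{|x|,|y|\}}\,\mathbf 1\{xy\text{ is open}\},\qquad \pi(x):=\sum_y c(x,y).$$
The walk $X$ jumps from $x$ to $y$ with probability $c(x,y)/\pi(x)$, and stays in place at isolated sites. An open edge leading down one level is thus $\beta$ times as likely to be used as an open edge leading up. We denote the quenched law by $P^x_\omega$ and the annealed law by $\mathbb P^x:=\mathbf P\times P^x_\omega$.

On $\mathcal C$ the walk is positive recurrent, with stationary distribution $\bar\pi$ proportional to $\pi$. Let $Y$ be the lazy walk, which holds with probability $1/2$. We ask how long $Y$ needs to reach equilibrium from far away, and whether it does so abruptly.

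**Definition 1.1.** For $x\in\mathcal C$ let
$$\mathrm{tv}(x,t):=\|P^x_\omega(Y_t\in\cdot)-\bar\pi\|_{TV},\qquad \mathrm{tv}_n(t):=\max_{x\in\mathcal C\cap B_n}\mathrm{tv}(x,t).$$
Let $t_{\rm mix}(x,\varepsilon)$ and $t_{\rm mix}(n,\varepsilon)$ be the first times at which these quantities are at most $\varepsilon$. There is a *cutoff* if $t_{\rm mix}(n,\varepsilon)/t_{\rm mix}(n,1-\varepsilon)\to1$ for all $\varepsilon\in(0,1)$.

Inside each orthant, $X$ is the usual biased walk on the cluster, with a drift along a diagonal. This walk is slowed down by dead ends pointing in the direction of the drift, as predicted by Barma and Dhar [BD]. Berger, Gantert and Peres [BGP] and Sznitman [Sz] proved that its speed is positive for small bias and zero for large bias.

Fribergh and Hammond [FH] showed that this transition is sharp. With $h(x):=x_1+\dots+x_d$, they proved that there is $\zeta=\zeta(p,d)\in(0,\infty)$ with
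$$\mathbf P\big(0\in\mathcal C,\ \text{the cluster of $0$ in }\{h\le u\}\text{ is finite}\big)=e^{-(\zeta+o(1))u}\qquad(u\to\infty),\tag{1.1}$$
and that the speed is positive for $\beta<\beta_c:=e^\zeta$ and zero for $\beta>\beta_c$. Of their results, our proofs use only (1.1). We set
$$\gamma:=\frac{\ln\beta_c}{\ln\beta},\qquad \kappa:=\frac d\gamma .$$

Given constants $m_1,\dots,m_d$, define
$$F(x):=\sum_{j=1}^d j\,m_j\,(x_{(j)}-x_{(j+1)}),$$
where $x_{(1)}\ge\dots\ge x_{(d)}$ are the numbers $|x_i|$ in decreasing order and $x_{(d+1)}:=0$.

**Theorem 1.2.** *Let $\beta<\beta_c$. There are deterministic $m_1,\dots,m_d\in[1,\infty)$ such that the following holds for all $\varepsilon\in(0,1)$.*

*(a) If $\beta<\beta_c^{1/d}$, then $t_{\rm mix}(n,\varepsilon)/n\to2\max_jm_j$ almost surely. In particular, there is a cutoff.*

*(b) If $x_n$ are deterministic sites with $|x_n|=n$, then $t_{\rm mix}(x_n,\varepsilon)/F(x_n)\to2$ in probability under $\mathbf P(\,\cdot\mid x_n\in\mathcal C)$.*

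The condition in (a) is sharp.

**Theorem 1.3.** *Let $\beta>\beta_c^{1/d}$. Almost surely, for every $A\ge1$,*
$$\liminf_{n\to\infty}\ \mathrm{tv}_n\big(A\,t_{\rm mix}(n,1/2)\big)>0 .$$
*In particular, there is no cutoff along any subsequence.*

We also find the growth exponent of the mixing time for every bias.

**Theorem 1.4.** *For all $\beta>1$ and $\varepsilon\in(0,1)$, almost surely,*
$$\lim_{n\to\infty}\frac{\ln t_{\rm mix}(n,\varepsilon)}{\ln n}=\max\Big\{1,\ \frac{d\ln\beta}{\ln\beta_c}\Big\}.$$

These theorems rest on estimates for hitting times which are uniform in the starting point. Let $k_n:=\lceil n^{1/(2d)}\rceil$ and $T_n:=\inf\{t\ge0:X_t\in B_{k_n}\}$.

**Theorem 1.5.** *Let $\varepsilon>0$. In (a) and (b), the maxima are over $x\in\mathcal C\cap B_n$.*

*(a) Almost surely, $\max_xP_\omega^x(T_n>n^{(\kappa\vee1)+\varepsilon})\le2/n$ for large $n$, and $\max_xP_\omega^x(T_n>n^{(\kappa\vee1)-\varepsilon})\to1$.*

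*(b) If $\kappa<1$, then $\max_xP_\omega^x(|T_n-F(x)|>\varepsilon n)\to0$ almost surely.*

*(c) If $\gamma>1$, then $\max_{x\in B_n}\mathbb P^x(T_n<\infty,\ |T_n-F(x)|>\varepsilon n)\to0$.*

**Remark 1.6.** **1)** The constant $m_j$ is the time per level when $j$ coordinates are large and the others stay near zero.

**2)** We do not decide whether there is a cutoff at $\beta=\beta_c^{1/d}$. The chain runs on all of $\mathcal C$, with no reflecting boundary. The proof of Theorem 1.2 uses the symmetries of $|\cdot|$, and we do not treat other confining potentials.

To our knowledge, neither the order of the mixing time nor the presence of a cutoff was known for a biased walk on a percolation cluster in any dimension $d\ge2$. Without bias, relaxation in a box is diffusive [BM, MR]. The closest result is that of Gantert and Kochler [GK] for transient random walks in random environment on an interval. There, cutoff holds in the ballistic regime and fails in the interior of the sub-ballistic one. Theorem 1.3 shows that the two thresholds separate for our model. Traps also destroy the worst-case cutoff on the giant component of a random graph, while cutoff from a typical start survives [BLPS].

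Relating cutoff to the concentration of a hitting time is an established method, see [MY, DLP, GK, BHP]. The spectral criteria of [DLP, BHP] for paths and trees do not apply here. We use regeneration levels as in [SZ, Sz]. From [FH] we take the idea of observing the walk only at well-connected sites, and the picture of traps as thin for $d\ge3$ and bounded by two dual paths for $d=2$. The limiting chains in Lemma 4.4 are a version of the induced chains of [FMM].

Section 2 collects elementary estimates. Section 3 describes the environment, including the traps near the coordinate hyperplanes, where the drift changes direction. Theorem 1.5 is proved in Section 4, and Theorems 1.2–1.4 in Section 5.

## 2 Preliminaries

We write $Q(x,r):=x+[-r,r]^d$ and measure diameters in the supremum norm. Constants $c,C$ may depend on $d,p,\beta$ and on parameters that have been fixed. The integer $n$ is always large, and we omit integer parts where they do not matter. An event is *negligible* if its annealed probability is $O(n^{-A})$ for every $A$, uniformly over starting points in $B_n$.

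Let $g$ be the Green function of the walk killed on leaving a finite set $U$, and let $\mathcal R$ denote effective resistance. Reversibility gives
$$g(y,z)\le g(z,z)=\pi(z)\mathcal R(z\leftrightarrow U^c),\qquad g(y,z)\le\pi(z)\mathcal R(y\leftrightarrow U^c).\tag{2.1}$$

**Lemma 2.1.** *Let $V$ be a cube of radius $\rho\ge1$ and let $\mathcal A\subset\mathbb Z^d$. Suppose that every $z\in V\setminus\mathcal A$ in the cluster of $x$ is joined to $\mathcal A$ by an open path in $B_{|z|+u}$. Then*
$$P^x_\omega(X_0,\dots,X_t\in V\setminus\mathcal A)\le2\exp(-c\,t\,\beta^{-u}\rho^{-2d}).$$

*Proof.* Follow a self-avoiding such path until it leaves $V\setminus\mathcal A$. By (2.1), $g(z,z)\le C\rho^d\beta^u$. The mean exit time from any site of the cluster is therefore at most $C\rho^{2d}\beta^u$. Now apply Markov's inequality and the Markov property. ∎

Markov's inequality, a union bound and the Borel–Cantelli lemma give the following.

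**Lemma 2.2.** *If $\max_{x\in B_n}\mathbb P^x(E_n)=O(n^{-d-3})$, then almost surely $\max_{x\in B_n}P^x_\omega(E_n)\le1/n$ for large $n$.*

## 3 Environment: exit paths and traps

Call $Q(z,r)$ *good* if

1. every cube $Q(z',r')\subset Q(z,r)$ with $r'\ge r/10$ contains an open path of diameter at least $r'$, and
2. any two open paths in $Q(z,r)$ of diameter at least $r/10$ are connected inside $Q(z,2r)$.

For $p>p_c$, the probability that $Q(z,r)$ is not good is at most $Ce^{-cr}$; see [PP] and [Ba, Section 2].

A site $y$ is *$s$-regular* if $Q(z,r)$ is good for all $r\ge s$ and all $z$ with $|z-y|\le r^{4d}$. We only use values of $s$ above a large constant. Summing over $z$ and $r$,
$$\mathbf P(y\text{ is not $s$-regular})\le Ce^{-cs}.\tag{3.1}$$

Let $y$ be $s$-regular, let $y=y_0,y_1,\dots$ be a lattice path, and set $r_i:=\max\{s,\lceil i^{1/(4d)}\rceil\}$. The cubes $Q(y_i,r_i)$ are good, so the long open paths in consecutive cubes are connected. They form a connected open subgraph of $\bigcup_iQ(y_i,2r_i)$. If the cluster of $y$ has diameter at least $s$, then $y$ belongs to this subgraph. In particular, $y\in\mathcal C$ in that case.

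Taking a path to the origin with $|y_i|=|y|-i$, we obtain:

**Lemma 3.1.** *Let $y\in B_{3n}$ be $s$-regular with $s\le2n^{1/(4d)}$, and let its cluster have diameter at least $s$. Then there is a self-avoiding open path from $y$ to $B_{k_n}$, the **exit path** of $y$, each of whose edges lies in some $Q(y_i,2r_i)$. The $i$-th of these cubes is contained in $B_{|y|+Cs-i/2}$. In particular,*
$$\mathcal R(y\leftrightarrow B_{k_n})\le\beta^{|y|+Cs}.\tag{3.2}$$

Next we show that regular sites cannot be avoided for long. Let $G(x,R)$ be the event that every lattice-connected set which meets $Q(x,e^{\sqrt R})$ and has diameter at least $R^{5d}$ contains an $(A_0\ln R)$-regular site.

**Lemma 3.2.** *If the constant $A_0$ is large, then $\mathbf P(G(x,R)^c)\le Ce^{-cR}$.*

*Proof.* By (3.1), we may assume that all sites of $Q(x,2e^{\sqrt R})$ are $R$-regular. Partition $\mathbb Z^d$ into boxes of side $R^{4d}$. Mark a box if some cube $Q(z,r)$ is not good, where $A_0\ln R\le r\le R$ and $z$ is within distance $R^{4d}$ of the box. In an unmarked box, every $R$-regular site is $(A_0\ln R)$-regular.

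The marks are finitely dependent. For large $A_0$, their probability tends to $0$ as $R\to\infty$. If $G(x,R)$ fails, there is a self-avoiding chain of $R$ marked boxes starting in $Q(x,e^{\sqrt R})$. There are at most $Ce^{d\sqrt R}(2d)^R$ possible chains, and a union bound finishes the proof. ∎

The *depth* of $z$ is
$$D_n(z):=\inf\{u\ge0: z\text{ is joined to }B_{k_n}\text{ by an open path in }B_{|z|+u}\}.$$
Let $W(z,u)$ be the cluster of $z$ in $B_{|z|+u}$. We call $z$ a *$u$-trap* if $W(z,u)$ reaches level $|z|+u$ and has diameter at most $u^{10d}$.

**Lemma 3.3.** *Let $|z|\le2n$ and $C\le u\le n$. On $G(z,u^2)$, if $u+C\ln u<D_n(z)<\infty$, then $z$ is a $u$-trap.*

*Proof.* Since $u<D_n(z)<\infty$, the set $W(z,u)$ reaches level $|z|+u$. If its diameter exceeded $u^{10d}$, it would contain a $(2A_0\ln u)$-regular site. The exit path of that site would give $D_n(z)\le u+C\ln u$. ∎

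To study the shape of traps, fix a large odd $L$ and partition $\mathbb Z^d$ into *blocks* of side $L$. A block with centre $w$ has level $|w|$, and is *bad* if $Q(w,3L)$ is not good. For a finite connected $W$, let $\widehat W$ be the set of blocks meeting $W$. Let $\partial W$ consist of the blocks of $\widehat W$ adjacent to the infinite component of the complement of $\widehat W$. By [DP, Lemma 2.1], $\partial W$ is $*$-connected, that is, connected when diagonal steps are allowed.

**Lemma 3.4.** *Fix $\varepsilon\in(0,1/2]$ and $A\ge1$, and let $u$ be large.*

*(a) Let $z$ be a $u$-trap with $|z|\ge e^{\sqrt u}$, and $W=W(z,u)$. Then $\partial W$ has a block of level at most $|z|+(1-\varepsilon)u$. Each such block lies in a $*$-connected set of at least $c\varepsilon u$ bad blocks of $\partial W$.*

*(b) For every $x$, with probability at least $1-e^{-Au}$, the union of all $*$-connected sets of at least $\varepsilon u$ bad blocks in $Q(x,e^{\sqrt u})$ has at most $Au$ blocks.*

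*Proof.* (a) By symmetry, assume $z_1\ge|z|/d$. This is much larger than the diameter of $W$. The last block of $\widehat W$ in direction $-e_1$ from $z$ lies in $\partial W$ and has level at most $|z|+dL$. Moving in direction $e_1$ from a site of $W$ at level $|z|+u$, we likewise find a block of $\partial W$ with level at least $|z|+u-dL$.

If a block of $\widehat W$ has level at most $|z|+u-6dL$ and is not bad, then $W$ meets all its neighbours. Hence all blocks of $\partial W$ at these levels are bad. The claim follows from the $*$-connectedness of $\partial W$.

(b) Otherwise, at most $A/\varepsilon+1$ components of the union have a total size $N>Au$. There are at most $e^{O(\sqrt u)}C^N$ choices for these components, with $C$ independent of $L$. Each choice consists of bad blocks with probability at most $\delta^N$, where $\delta\to0$ as $L\to\infty$. Sum over $N$. ∎

The next lemma says that traps near the coordinate hyperplanes are no more likely, on the exponential scale, than those described by (1.1).

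**Lemma 3.5.** *Uniformly in $|z|\ge e^{\sqrt u}$, we have $\mathbf P(z\text{ is a $u$-trap})\le e^{-(\zeta-o(1))u}$.*

*Proof.* Again assume $z_1\ge|z|/d$, and write $W=W(z,u)$.

*The case $d\ge3$.* Fix a small $\varepsilon$ and $A>\zeta+1$. By Lemma 3.4, we may assume that $\partial W$ has at most $Au$ blocks of level at most $|z|+(1-\varepsilon)u$.

Let $\Lambda$ be the set of blocks meeting $W\cap B_{|z|+(1-2\varepsilon)u}$. From a block of $\Lambda$, move in direction $-e_1$, or alternately in directions $-e_1$ and $e_i$ for some $i\ge2$. As long as we are near $W$, the level does not exceed its initial value. The last block of $\widehat W$ that we meet lies in $\partial W$. Consequently, the projection of $\Lambda$ along each of the basis vectors $-e_1,e_2-e_1,\dots,e_d-e_1$ has at most $2Au$ elements. The Loomis–Whitney inequality gives
$$|\Lambda|\le(2Au)^{d/(d-1)}\le Cu^{3/2}.$$
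So for some $j\in[(1-3\varepsilon)u,(1-2\varepsilon)u]$, the cluster $W(z,j)$ has between $1$ and $C\sqrt u$ sites at level $|z|+j$.

Given the edges in $B_{|z|+j}$, all edges leading up from these sites are closed with probability at least $e^{-C\sqrt u}$. Then $W(z,j)$ is the whole cluster of $z$. It contains a site $y$ with $\sigma\cdot(y-z)\ge j$ for some $\sigma\in\{\pm1\}^d$. By symmetry, it suffices to show that the event
$$E_j:=\{\text{the cluster of $0$ has diameter at most $u^{10d}$ and meets }\{h\ge j\}\}$$
has probability at most $e^{-(\zeta-o(1))j}$.

On $E_j$, choose a site $y$ of the cluster maximizing $h$. The edges inside $\{h>h(y)\}$ are independent of the cluster. With probability at least $c$, they join $y+e_1$ to infinity: use a chain of good cubes in direction $e_1$ and open a bounded number of edges.

Now open the edge from $y$ to $y+e_1$. Then $0\in\mathcal C$, and the cluster of $0$ in $\{h\le j\}$ is still finite. There are at most $u^C$ choices of $y$, so (1.1) gives the bound on $\mathbf P(E_j)$.

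*The case $d=2$.* Call a dual path closed if it crosses only closed edges. Let $q(v)$ be the probability that a given dual site starts a closed dual path along which $h$ increases by $v$.

The outer edge boundary of $W$ is a dual circuit, closed except where it crosses edges leaving $B_{|z|+u}$. It crosses an edge at level at most $|z|$, in direction $-e_1$ from $z$. It also reaches level $|z|+u$.

Follow the circuit in both directions from this low edge. We obtain two edge-disjoint closed dual paths, along each of which $|\cdot|$ increases by at least $u-2$. Along each, one of the four functions $\pm x_1\pm x_2$ then increases by at least $u-2$. The BK inequality [Gr] gives
$$\mathbf P(z\text{ is a $u$-trap})\le u^Cq(u-2)^2.$$
It remains to show that $\alpha:=\limsup_v v^{-1}\ln q(v)$ satisfies $2\alpha\le-\zeta$.

The dual percolation is subcritical, so its cluster radii have exponential tails [Gr]. Given $\varepsilon>0$, we can therefore find $v$ and a vector $w$ with $h(w)=v$ such that a closed dual path with increment $w$ and diameter at most $v^2$ starts at a given site with probability at least $e^{(\alpha-\varepsilon)v}$. Alternate this event with its reflection in the diagonal, and apply the FKG inequality. With probability at least $e^{2N(\alpha-\varepsilon)v}$, this produces a closed dual path with increment $(Nv,Nv)$ which stays within a bounded distance of a diagonal line.

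Take two such paths, starting at $\pm N^{2/3}(1,-1)$. Join their starting points by a closed dual staircase, at a cost $e^{-O(N^{2/3})}$. Let $y:=N^{2/3}(1,1)$, and consider the cubes $Q(y_i,2r_i)$ along a staircase from $y$ in direction $(1,1)$, with $s$ a large constant. For large $N$, they are disjoint from the edges used so far.

With conditional probability at least $1/2$, all the $Q(y_i,r_i)$ are good, and then some site of $Q(y,s)$ is in $\mathcal C$. The dual paths enclose its cluster in $\{h\le2Nv-3\}$. Letting $N\to\infty$ in (1.1) gives $-\zeta\ge2(\alpha-\varepsilon)$. ∎

Order the sites by level, breaking ties lexicographically. A site $b\in\mathcal C\setminus B_{k_n}$ is a *$u$-bottom* if it is the smallest site of $W(b,u)$. By moving repeatedly to smaller sites, we see that
$$\text{every $z\in\mathcal C$ is joined inside $B_{|z|+u}$ to a $u$-bottom or to $B_{k_n}$.}\tag{3.3}$$

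We can now list the properties of a typical environment.

**Lemma 3.6.** *Fix $\varepsilon\in(0,1)$ and $a,A_1>0$. There is a constant $K$ such that almost surely, for large $n$:*

*(a) $D_n(z)\le(1+\varepsilon)\frac d\zeta\ln n$ for all $z\in\mathcal C\cap B_{2n}$;*

*(b) for $u=(1-\varepsilon)\frac d\zeta\ln n$, there is a $u$-trap $z\in\mathcal C$ with $n/2\le|z|\le n$;*

*(c) every cube in $B_{2n}$ of radius $(\ln n)^{A_1}$ contains at most $K$ sites which are $(a\ln n)$-bottoms.*

*Proof.* (a) Let $u_z:=(1+\varepsilon/2)\frac d\zeta\ln|z|$. By Lemmas 3.2 and 3.5, there are almost surely only finitely many $z$ such that $z$ is a $u_z$-trap or $G(z,u_z^2)$ fails. Apply Lemma 3.3.

(b) Let $E$ be the event that the cluster of $0$ in $\{h\le u\}$ has diameter at most $u^{10d}$, and that $0$ is joined to the boundary of $Q(0,u^{11d})$. The event in (1.1) at height $u+C\ln u$, together with $G(0,u^2)$, implies $E$. This follows as in Lemma 3.3, with an infinite chain of cubes in direction $-e_1$. Hence $\mathbf P(E)\ge n^{-d(1-\varepsilon)-o(1)}$.

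There are $n^{d-o(1)}$ independent translates of $E$ inside $[n/(2d),n/d]^d$. Almost surely, one of them occurs for every large $n$. The corresponding site $z$ is a $u$-trap. By (3.1), all sites of $B_n$ are eventually $u^2$-regular, so $z\in\mathcal C$.

(c) Put $u=\frac a2\ln n$. If $b<b'$ are $2u$-bottoms, then $W(b,2u)$ and $W(b',2u)$ are disjoint, since otherwise $b\in W(b',2u)$. Moreover $D_n(b)>2u$. By Lemmas 3.2 and 3.3, every $2u$-bottom in $B_{2n}$ is eventually a $u$-trap.

By Lemma 3.4(a), each such $b$ provides a $*$-connected set of $cu$ bad blocks meeting $W(b,u)$. A block meets at most $L^d$ disjoint clusters. Now apply Lemma 3.4(b), with $A$ so large that $e^{-Au}\le n^{-d-2}$. The number of bottoms in the cube is then at most $AL^d/c$. ∎

## 4 Hitting times: regeneration and a law of large numbers

In this section $k_n<|x|\le n$ and $T=T_n$. The hitting time of level $k$ is denoted by $H_k$. We first show that the walk neither strays far sideways nor climbs far back.

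**Lemma 4.1.** *Let $1\le j\le n$ and $k=\max\{|x|-2j,k_n\}$. Outside an event of $\mathbb P^x$-probability $Ce^{-j^c}$, up to time $H_k$ the walk stays in $Q(x,j^C)$ and never rises $j$ levels above its running minimum.*

*Proof.* We may assume that $j$ is large. If the cluster of $x$ has diameter less than $j/d$, there is nothing to prove. Otherwise let $\rho=j^{A}$, with $A$ chosen below. Let $U$ be the set of sites of the cluster which lie in $Q(x,\rho)$ and have level in $(k,|x|+j]$.

We may assume that $G(x,j)$ holds and that all sites of $Q(x,\rho)$ are $r$-regular, where $r=j^{1/(4d)}$. Let $y,z\in U$ with $|z|=|y|+j$. By (2.1) and (3.2), the walk from $y$ hits $z$ before leaving $U$ with probability at most $C\beta^{-j+Cr}$. Summing over $y$ and $z$ shows that a rise by $j$ before leaving $U$ has probability at most $e^{-cj}$. This also excludes an exit through the top of $U$.

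It remains to exclude an exit from $Q(x,\rho)$. Let $s=A_0\ln j$, and let $U'$ be the set of $s$-regular sites in $U$. Let $f$ vanish outside $U$, and let $y\in U'$. Assign to each edge $e$ of the exit path of $y$ the index $i(e)$ of a cube containing it. By Lemma 3.1, $\pi(y)\le\beta^{Cs-i(e)/2}c(e)$. The Cauchy–Schwarz inequality with weights $\beta^{i(e)/4}$ gives
$$\pi(y)f(y)^2\le j^C\sum_{e}\beta^{-i(e)/4}c(e)\,|\nabla f(e)|^2 .$$
A given edge receives the index $i$ from at most $C(s+i)^d$ sites $y$. Therefore
$$\sum_{y\in U'}\pi(y)f(y)^2\le j^{C_1}\sum_ec(e)|\nabla f(e)|^2,$$
where $C_1$ does not depend on $A$.

Apply this to functions which are harmonic on $U\setminus U'$. It shows that the chain of successive visits to $U'$, killed on leaving $U$, has largest eigenvalue at most $1-j^{-C_1}$. This chain is reversible with respect to $\pi$, and $\pi(U)/\min_U\pi\le C\rho^d\beta^{3j}$. It therefore survives $j^{C_1+2}$ steps with probability at most $e^{-j}$.

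On $G(x,j)$, the walk moves a distance at most $j^{5d}+2$ before its next visit to $U'$ or its exit from $U$. Choosing $A=C_1+5d+3$ finishes the proof. ∎

Applying the lemma with $j,2j,4j,\dots$ gives
$$\mathbb P^x\left(\begin{array}{c}\text{before $T$, the walk reaches level $|x|+j$,}\\ \text{or returns to level $|x|$ after reaching level $|x|-j$}\end{array}\right)\le Ce^{-j^c}.\tag{4.1}$$

Let $S$ be the event that $T<\infty$, that exactly one open edge leads down from $X_0$, and that $|X_t|<|X_0|$ for $1\le t\le T$.

**Lemma 4.2.** *We have $\mathbb P^x(S)\ge c$.*

*Proof.* If $|x|-k_n$ is bounded, we can prescribe the whole path. So assume that it exceeds a large constant. Fix a large $j$, and choose $y$ with $|y|=|x|-j$ and $|x-y|=j$. The set $V:=Q(x,j)\cap B_{|x|-1}$ is lattice-connected. It contains $y$ and the lower neighbours of $x$.

Let $\theta=\mathbf P(0\in\mathcal C)$. By (3.1), Lemma 3.1 and (4.1), we have $\mathbb P^y(T<H_{|x|})\ge\theta/2$. For $w\in V$, let $e_\omega(w)$ be the quenched probability that the walk from $w$ reaches $B_{k_n}$ before returning to $V$ or hitting level $|x|$.

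Choose a constant $r$ such that all sites of $V$ are $r$-regular with probability at least $1-\theta/4$. On this event, (2.1), (3.2) and a decomposition at the last visit to $V$ give
$$P^y_\omega(T<H_{|x|})\le C\sum_{w\in V}e_\omega(w).$$
Hence the expectation of this sum is at least $c$.

Form $\omega'$ by opening all edges inside $V$ and leaving exactly one edge down from $x$ open. This affects only the first step in the definition of $e_\omega(w)$. In $\omega'$, the walk from $x$ can go to any $w\in V$ through $V$, with probability at least $c$. Thus $P^x_{\omega'}(S)\ge c\sum_we_\omega(w)$. Only a bounded number of edges were changed, and the lemma follows. ∎

Put $\mathbb Q^x:=\mathbb P^x(\cdot\mid S)$. On $\{T<\infty\}$, call $k\in(k_n,|x|)$ a *regeneration level* if $S$ occurs for the walk shifted by $H_k$. We also count $k_n$ as a regeneration level. Let $Z_0=x$, and let $Z_1,\dots,Z_N$ be the sites at which the successive regeneration levels are hit. They cut the path into $N\le n$ *pieces*, with durations $\tau_1,\dots,\tau_N$ adding up to $T$.

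Condition on the path up to $H_k$ and on the edges not contained in $B_k$. The edges in $B_k$ are then still independent and have their original law. On the event $S$ for the shifted walk, the other edges affect only the first step. They do so through the factor $\beta/(\beta+l)$, where $l\le2d$ is the number of open edges leading up from $X_{H_k}$.

Consequently, $k$ is a regeneration level with conditional probability at least $c$. If it is one, the remaining path and the edges in $B_k$ have the law given by $\mathbb Q^{X_{H_k}}$, and the earlier regeneration levels are determined by what we conditioned on. So for $i\ge1$, given the first $i$ pieces, the next one is distributed as the first piece under $\mathbb Q^{Z_i}$. The same observation shows that
$$\mathbb Q^x(Z_1=y)\ge c\quad\text{for every neighbour $y$ of $x$ with $|y|<|x|$.}\tag{4.2}$$

**Lemma 4.3.** *Fix $\varepsilon,A>0$. The following bounds hold under $\mathbb P^x(\,\cdot\cap\{T<\infty\})$ and under $\mathbb Q^x$.*

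*(a) For $\rho\le n$, the first piece has diameter greater than $\rho$ with probability at most $Ce^{-\rho^c}$.*

*(b) For $t\le n^A$, we have $\tau_1>t$ with probability at most $Ct^{-\gamma+\varepsilon}$.*

*Proof.* By Lemma 4.2, it suffices to treat the first measure.

(a) Test whether $|x|-1$ is a regeneration level. A test fails either at once, because of the edges leading down, or when the walk comes back to the tested level or above. After a failure, test the first level below the running minimum.

Each test succeeds with conditional probability at least $c$. By (4.1), the conditional probability that it fails after a descent by $j$ levels is at most $Ce^{-j^c}$, since the past changes only the probability of the first step, by a bounded factor. Allowing $\sqrt j$ tests of at most $\sqrt j$ levels each, we find that $|x|-|Z_1|>j$ has probability at most $Ce^{-j^c}$. Now apply Lemma 4.1 with $j$ a small power of $\rho$.

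(b) Let $\rho$ be a large power of $\ln t$, and define $u$ by $\beta^u=t\rho^{-2d}(\ln t)^{-2}$. By Lemmas 3.2, 3.3 and 3.5, the probability that some $z\in Q(x,\rho)$ has $u<D_n(z)<\infty$ is at most
$$C\rho^de^{-(\zeta-o(1))u}=t^{-\gamma+o(1)}.$$
If there is no such $z$, Lemma 2.1 applies with $\mathcal A=B_{k_n}$. The walk then stays in $Q(x,\rho)\setminus B_{k_n}$ for $t$ steps with probability at most $2e^{-c(\ln t)^2}$. Together with (a), this proves (b). ∎

We record two consequences, both on $\{T<\infty\}$. If $\rho_n$ is a sufficiently large power of $\ln n$, then outside a negligible event
$$\text{all pieces have diameter at most }\rho_n.\tag{4.3}$$
Moreover, if $a\ge\max\{1,1/\gamma\}$ and $\varepsilon>0$, then outside a negligible event
$$\sum_{i}\min\{\tau_i,n^a\}\le n^{a+\varepsilon}.\tag{4.4}$$
Indeed, by Lemma 4.3(b), the conditional means of the summands add up to at most $n^{a+\varepsilon/2}$. Divide by $n^a$ and use the exponential Markov inequality, with $e^v\le1+2v$ for $v\in[0,1]$.

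**Lemma 4.4.** *Let $\gamma>1$. There are $m_1,\dots,m_d\in[1,\infty)$ such that, for all $a\in(0,1)$ and $\varepsilon>0$, the event*
$$\Big\{T<\infty,\ \Big|\sum_i\min\{\tau_i,n^a\}-F(x)\Big|>\varepsilon n\Big\}$$
*is negligible.*

*Proof.* *Step 1: the regeneration chain at infinity.* Let $\overline{\mathbb Z}=\mathbb Z\cup\{\pm\infty\}$ and $\Omega=\overline{\mathbb Z}^d\setminus\mathbb Z^d$. Suppose that $x=x(n)$ converges to $\xi\in\Omega$ and that $|x|-k_n\to\infty$. We claim that the law of $(Z_1-x,\tau_1)$ under $\mathbb Q^x$ converges in total variation to a law depending only on $\xi$.

By (4.1) and Lemma 4.3(a), the event $S$ and the first piece can be read off from the walk and its incident edges up to time $H_{|x|-j}$, with an error probability tending to $0$ as $j\to\infty$. By Lemma 4.1, with a similar error, this involves only $Q(x,j^C)$. On any fixed cube, the function $w\mapsto|x+w|-|x|$ is eventually determined by $\xi$. Together with Lemma 4.2, this proves the claim.

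Let $(\Delta,\tau)$ have the limit law. The steps $\xi\mapsto\xi+\Delta$ define a Markov chain on $\Omega$ which commutes with permutations and sign changes of the coordinates. Let $\bar\tau(\xi)$ be the mean of $\tau$. Let $\delta_l(\xi)$ be the mean of $|\xi_l+\Delta_l|-|\xi_l|$, read as $\pm\Delta_l$ when $\xi_l=\pm\infty$.

Since $\gamma>1$, Lemma 4.3 gives uniform integrability. The $\mathbb Q^x$-means of $\min\{\tau_1,n^a\}$ and of the increment of the $l$-th absolute coordinate are therefore bounded, and converge to $\bar\tau(\xi)$ and $\delta_l(\xi)$.

*Step 2: invariant measures.* A *face* of $\Omega$ is specified by the nonempty set $I$ of infinite coordinates and by their signs. The chain preserves each face. By (4.2), the point of a face whose finite coordinates all vanish is accessible from the whole face. So a face carries at most one invariant probability measure $\nu$.

Suppose that it carries one, and let $j=|I|$. For $l\notin I$, the sequence $|\xi_l|$ is stationary with integrable increments, so $\nu(\delta_l)=0$. By uniqueness and symmetry, $\nu(\delta_l)$ is the same for all $l\in I$. Every piece descends at least one level. Hence
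$$\nu(\delta_l)=-\frac{\ell_j}j\,\mathbf 1\{l\in I\},\qquad\nu(\bar\tau)=m_j\ell_j,\tag{4.5}$$
for constants $\ell_j,m_j\in[1,\infty)$ depending only on $j$. Every invariant probability measure on $\Omega$ is a mixture of such measures.

*Step 3: limits of trajectories.* Consider the variables
$$\min\{\tau_{i+1},n^a\},\qquad |(Z_{i+1})_l|-|(Z_i)_l|,\qquad\varphi(Z_{i+1}),$$
where $\varphi$ runs through a countable dense subset of $C(\overline{\mathbb Z}^d)$. Subtract their conditional means and sum over $i\ge1$ to obtain martingales. Truncate the coordinate increments at $\rho_n$ and apply Freedman's inequality [Fr]. For each martingale and each $\eta>0$, the event that its absolute value ever exceeds $\eta n$ is negligible.

By a diagonal argument, it suffices to prove that $\sum_i\min\{\tau_i,n^a\}=F(x)+o(n)$ along any sequence of trajectories on which (4.3) holds and each of these martingales is uniformly $o(n)$.

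Pass to a subsequence along which $x/n\to y$, $N/n\to s_*$ and
$$\frac1n\sum_{i<N}\delta_{(i/n,Z_i)}\ \longrightarrow\ ds\,\nu_s(d\xi)\quad\text{weakly},$$
where the limit lives on $[0,s_*]\times\overline{\mathbb Z}^d$. All but $o(n)$ of the $Z_i$ have level above $k_n+\sqrt n$, so Step 1 applies to them. The martingales for the functions $\varphi$ show that, for almost every $s$, $\nu_s$ is an invariant probability measure on $\Omega$. The other martingales show that, uniformly in $s$,
$$\frac{|(Z_{sn})_l|}n\to b_l(s):=|y_l|+\int_0^s\nu_v(\delta_l)\,dv,$$
and that
$$\frac1n\sum_i\min\{\tau_i,n^a\}\to\int_0^{s_*}\nu_s(\bar\tau)\,ds.$$
Also $b(s_*)=0$.

For almost every $s$ with $b_l(s)>0$, the measure $\nu_s$ charges only faces with $l\in I$. For almost every $s$ with $b_l(s)=0$, we have $b_l'(s)=0$, and by (4.5) the measure $\nu_s$ charges no face with $l\in I$. Thus $\nu_s$ lives on faces with $I=\{l:b_l(s)>0\}$.

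In particular, choosing $y$ with exactly $j$ nonzero coordinates shows that faces with $|I|=j$ do carry an invariant measure. So all the $m_j$ are defined.

Finally, when $j$ of the $b_l$ are positive, each of them decreases at rate $\ell_j/j$. Hence
$$\frac d{ds}F(b(s))=-m_j\ell_j=-\nu_s(\bar\tau)$$
for almost every $s$. Integrating gives $\int_0^{s_*}\nu_s(\bar\tau)\,ds=F(y)$. ∎

*Proof of Theorem 1.5.* Let $a>\kappa$. By Lemma 3.6(a), we have $\beta^{D_n(z)}\le n^{\kappa+o(1)}$ on $\mathcal C\cap B_{2n}$. Apply Lemma 2.1 at each of the times $H_k$. Almost surely, for large $n$ and all $x\in\mathcal C\cap B_n$,
$$P^x_\omega\big(\text{(4.3) holds and }\max_i\tau_i>n^a\big)\le1/n.\tag{4.6}$$
Together with (4.3), (4.4) and Lemma 2.2, this gives the first part of (a).

For the second part, let $z$ be the $u$-trap from Lemma 3.6(b). To leave $W(z,u)$, the walk must visit one of at most $u^C$ sites $w$ at level $|z|+u$. By reversibility, $P^z_\omega(X_t=w)\le\pi(w)/\pi(z)\le C\beta^{-u}$ for every $t$. Hence
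$$P^z_\omega(T\le t)\le t\,n^{-(1-\varepsilon)\kappa+o(1)}.$$
Also $T\ge n/2-k_n$ when starting from $z$. Since $\varepsilon$ is arbitrary, (a) follows.

For (b), choose $a\in(\kappa,1)$ and combine (4.3), (4.6) and Lemmas 4.4 and 2.2.

For (c), choose $a\in(1/\gamma,1)$. By Lemma 4.3(b), the annealed probability that $T<\infty$ and some $\tau_i$ exceeds $n^a$ is at most $n^{1-a\gamma+o(1)}\to0$. Apply Lemma 4.4. ∎

## 5 Cutoff and mixing times

Let $T_n^Y$ be the hitting time of $B_{k_n}$ by the lazy walk. It is a sum of $T_n$ independent geometric variables with mean $2$. Thus $T_n^Y\ge T_n$, and $T_n^Y/T_n$ is close to $2$ with high probability when $T_n$ is large.

**Lemma 5.1.** *Let $w_n:=n^{2(\kappa\vee1)/(3d)}$. Almost surely, uniformly in $x\in\mathcal C\cap B_n$ and $t$,*
$$P^x_\omega(T_n^Y>t)-o(1)\le\mathrm{tv}(x,t)\le P^x_\omega(T_n^Y>t-w_n)+o(1).$$

*Proof.* The lower bound holds because $\bar\pi(B_{k_n})\to1$.

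For the upper bound, by the strong Markov property it suffices to show that $\mathrm{tv}_{k_n}(w_n)\to0$. Fix a large $M$. Apply the first part of Theorem 1.5(a), with a small $\varepsilon$, at the scales $n_1=k_n$, $n_{i+1}=k_{n_i}$, until the scale falls below $M$. From any site of $\mathcal C\cap B_{k_n}$, the walk reaches $B_M$ in time $o(w_n)$ with probability at least $1-\sum_i2/n_i\ge1-4/M$.

The set $\mathcal C\cap B_M$ is finite, so $\mathrm{tv}_M(w_n/2)\to0$ by the convergence theorem for positive recurrent chains. Let $M\to\infty$. ∎

*Proof of Theorem 1.2.* Since $\beta<\beta_c$, we have $\kappa<d$ and $w_n\le n^{2/3}$. Part (b) follows from Theorem 1.5(c) and Lemma 5.1, because $\mathbf P(x_n\in\mathcal C)$ is a positive constant and $F(x_n)\ge n$.

If $\kappa<1$, Theorem 1.5(b) and Lemma 5.1 give
$$t_{\rm mix}(n,\varepsilon)=2\max_{x\in\mathcal C\cap B_n}F(x)+o(n).$$
We have $\sum_jj(x_{(j)}-x_{(j+1)})=|x|$. So the maximum of $F$ over the real ball of radius $n$ is $n\max_jm_j$. By (3.1), almost surely every point of this ball is within distance $o(n)$ of $\mathcal C\cap B_n$. This proves (a). ∎

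*Proof of Theorem 1.3.* Here $\kappa>1$. We show that a slow trajectory spends a positive fraction of its time in one small region, and makes a long loop there which can be repeated.

Let $t=t_{\rm mix}(n,1/2)$. By Theorem 1.5(a) and Lemma 5.1, $t=n^{\kappa+o(1)}$. Since $w_n=o(t)$, Lemma 5.1 also provides $x\in\mathcal C\cap B_n$ with $P^x_\omega(T_n\ge t/4)\ge1/3$. By the lower bound in that lemma, it suffices to prove
$$P^x_\omega(T_n>At)\ge c(A)>0.\tag{5.1}$$
We may therefore assume that $P^x_\omega(t/4\le T_n\le At)\ge1/6$.

Since $d\ge2$, we can choose $a$ with $\max\{1,3/(2\gamma)\}<a<\kappa$. By Lemma 4.3(b), each piece after the first lasts longer than $n^a$ with conditional probability at most $n^{-3/2}$. The annealed probability that more than $K$ pieces do so is thus at most $n^{-K/2}$.

Let $u=a\ln n/\ln\beta$, and call the $u$-bottoms simply bottoms. Fix $K\ge2d+6$ so large that Lemma 3.6(c) holds for these bottoms and for cubes of radius $\rho_n$. By (4.3), (4.4) and Lemma 2.2, the following holds with $P^x_\omega$-probability $1-o(1)$:

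- all pieces have diameter at most $\rho_n$;
- at most $K$ pieces last longer than $n^a$;
- the other pieces together last $o(t)$.

Hence, with probability at least $1/7$, we have $T_n\le At$ and some piece of diameter at most $\rho_n$ lasts at least $t/(5K)$.

Put $s=\lfloor t/(5K(2K+3))\rfloor$. This piece covers a time interval $[is,(i+2K+1)s]$ for some integer $i\le At/s$. Apply Lemma 2.1, using (3.3), with $\mathcal A$ the union of $B_{k_n}$ and the bottoms. Since $s=n^{\kappa+o(1)}$ and $\beta^u=n^a$, up to an error $o(1)$ the walk visits a bottom in each of the $K+1$ intervals
$$[(i+2l)s,\ (i+2l+1)s],\qquad l=0,\dots,K.$$
These bottoms lie in $Q(X_{is},\rho_n)$, so two of them coincide.

For each $i\le At/s$, list the at most $K$ bottoms in $Q(X_{is},\rho_n)$, and consider the first visit to each at or after time $is$. This defines at most $K'$ stopping times, where $K'$ depends only on $A$ and $K$. With probability at least $1/8$, one of them is followed, at least $s$ steps later and before $T_n$, by a return to the same site.

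Let
$$q(b):=P^b_\omega(X_v=b\text{ for some }s\le v<T_n).$$
By the strong Markov property, one of our stopping times $\sigma$ satisfies
$$E^x_\omega[q(X_\sigma);\ \sigma<T_n]\ge\frac1{8K'}.$$
Let $J=\lceil At/s\rceil$, which is bounded in $n$. If the walk makes $J$ such returns in succession, then $T_n>At$. Jensen's inequality gives
$$P^x_\omega(T_n>At)\ge E^x_\omega[q(X_\sigma)^J;\ \sigma<T_n]\ge(8K')^{-J}.$$
This is (5.1). ∎

*Proof of Theorem 1.4.* We have $w_n\le n^{(\kappa\vee1)/3}$. Theorem 1.5(a) and Lemma 5.1 therefore give $t_{\rm mix}(n,\varepsilon)=n^{(\kappa\vee1)+o(1)}$ almost surely, and $\kappa=d\ln\beta/\ln\beta_c$. ∎
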